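\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PK}{{\mathcal P}_n(K)}
\newcommand{\ze}{\zeta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[$L^q$ Tur\'an inequalities by averaging]{A short proof of the Tur\'an type oscillation inequality in $L^q$ norm on the boundary of convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Since the work of Tur\'an and Er\H{o}d in 1939 it has been asked how small the derivative of a polynomial $p$ of degree $n$ can be if all zeros of $p$ lie in a compact convex domain $K$. Glazyrina and R\'ev\'esz proved that $\|p'\|_q\ge c\,n\|p\|_q$ in $L^q(\partial K)$, $0<q<\infty$, when $K$ is a polygon, and conjectured the same for every $K$.

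We give a short, elementary proof of their theorem. It rests on averaging $\log|p|$ over a boundary arc, and uses neither capacity estimates nor other polynomial inequalities. The argument applies to every compact convex domain, so it proves the conjecture as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Oscillation in the maximum norm}

Let $K\subset\CC$ be a compact convex set with boundary $\Gamma$, diameter $d$ and minimal width $w$. We call $K$ a \emph{convex domain} if its interior is nonempty. Let $\PK$ be the set of polynomials of exact degree $n$ having all their zeros in $K$, and put
\[
\|p\|_q:=\Big(\int_\Gamma|p(z)|^q\,|dz|\Big)^{1/q}\quad(0<q<\infty),
\qquad \|p\|_\infty:=\max_\Gamma|p| .
\]
The quantity of interest is the inverse Markov factor
\[
M_{n,q}(K):=\inf_{p\in\PK}\frac{\|p'\|_q}{\|p\|_q}.
\]

Tur\'an \cite{Tur} found that $M_{n,\infty}$ equals $n/2$ for the unit disk and has order $\sqrt n$ for an interval. Er\H{o}d \cite{Er} obtained order $n$ for a class of piecewise smooth domains, and Levenberg and Poletsky \cite{LP} proved a lower bound of order $\sqrt n$ for all convex sets. The order for general domains was determined in \cite{Rev}.

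\begin{othm}[Hal\'asz--R\'ev\'esz]\label{th:sup}
Every convex domain satisfies $M_{n,\infty}(K)\ge 0.0003\,wd^{-2}\,n$.
\end{othm}

\subsection{Oscillation in integral norms}

For $q<\infty$ an estimate at a maximum point of $|p|$ is no longer enough. Nor can one hope for $|p'|\ge cn|p|$ on all of $\Gamma$, since $p'/p$ may vanish on a straight piece of the boundary.

For $q\ge1$, Glazyrina and R\'ev\'esz obtained order $n$ on generalized Er\H{o}d domains \cite{GR2} and on domains of positive depth \cite{GR1}. The latter class contains the smooth domains and the polygons without acute angles. Their general estimate \cite{GR3} loses a logarithm.

\begin{othm}[Glazyrina--R\'ev\'esz]
If $K$ is a convex domain and $1\le q<\infty$, then $M_{n,q}(K)\ge c_K\,n/\log n$ for all large $n$, with some $c_K>0$.
\end{othm}

In the other direction, $M_{n,q}(K)=O(n)$ for every convex domain and every $q>0$; see \cite{GGR}. Acute angles of polygons were dealt with in \cite[Theorem 1]{GR4}.

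\begin{othm}[Glazyrina--R\'ev\'esz]\label{th:polygon}
If $K$ is a convex polygonal domain and $0<q<\infty$, then there are $c_K(q)>0$ and $n_0(K)$ such that $M_{n,q}(K)\ge c_K(q)\,n$ for $n\ge n_0(K)$.
\end{othm}

The proof in \cite{GR4} uses the local depth theorem of \cite{GR1}, a Nikolskii inequality, and capacity estimates of Fekete and P\'olya. At an acute vertex it first shows that $|p'|\ge cn|p|$ on one of the two sides, unless $|p|$ is negligible there. It then passes to the other side by a tilted normal estimate and an inductive selection of disjoint sets.

Our purpose is to give a simpler proof, which needs none of these results. Since it does not require the sides to be straight, we present it for all convex domains.

\begin{theorem}\label{th:main}
Let $K\subset\CC$ be a compact convex domain and $0<q<\infty$. There is a constant $c(K,q)>0$ such that for all $n\ge1$ and all $p\in\PK$
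\[
\|p'\|_{L^q(\partial K)}\ge c(K,q)\,n\,\|p\|_{L^q(\partial K)}.
\]
\end{theorem}

This contains Theorem \ref{th:polygon}, with $n_0=1$, and confirms Conjecture 1 of \cite{GR4}.

Several ideas below come from earlier work. Inequality \eqref{turan} is Tur\'an's. Comparing $|p(\ze)|$ with the values of $|p|$ on a segment goes back to Er\H{o}d. Normal and tilted chords, and the separate treatment of zeros close to $\ze$, appear in \cite{Rev,GR1,GR3}; the tilting was suggested by Hal\'asz. The closest work is \cite{GR4}, from which we take the plan of moving the integral across an acute angle.

Two changes shorten the argument. First, we estimate the \emph{mean} of $\log|p|$ on an arc instead of its maximum. The mean is additive over the zeros, so one zero at a time suffices, and Jensen's inequality then gives an $L^q$ bound for every $q>0$. Second, at a corner we compare each point with points \emph{farther from the vertex} on the other side. The change of variables produces a factor smaller than $1$, so no information about $p'$ on the other side is needed.

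\section{Technical preparations}

After a dilation we may assume that \emph{$\Gamma$ has length $1$}. Any two points of $K$ are then at distance at most $1/2$. We write $\ip{a}{b}:=\operatorname{Re}(a\overline b)$, and $|J|$ for the length of $J\subset\Gamma$.

We need only standard facts about convex curves (see \cite{BF}), all of them elementary for polygons. Given $V\in\Gamma$, let $\gamma_+$ and $\gamma_-$ be the two arc length parametrizations of $\Gamma$ starting at $V$. The half-tangents
\[
e_\pm:=\lim_{x\to0+}\frac{\gamma_\pm(x)-V}{x}
\]
exist and are unit vectors. They bound an angle of size $\alpha(V)\in(0,\pi]$ at $V$ which contains $K$, and every ray from $V$ into the interior of this angle meets the interior of $K$. We call $V$ a \emph{sharp corner} if $\alpha(V)\le\pi/2$. As $\sum_V(\pi-\alpha(V))\le2\pi$, there are at most four sharp corners.

The perimeter of convex sets is monotone under inclusion. Applied to the intersection of $K$ with a disk, this gives
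\begin{equation}\label{length}
|\{\xi\in\Gamma:|\xi-z|\le r\}|\le2\pi r\qquad(z\in K,\ r>0).
\end{equation}
Consequently, for any arc $J\subset\Gamma$ of length $\ell>0$ and any $z\in K$,
\[
\int_J\log^+\frac{\ell}{2\pi|\xi-z|}\,|d\xi|
=\int_0^\infty\Big|\Big\{\xi\in J:|\xi-z|<\frac{\ell e^{-s}}{2\pi}\Big\}\Big|\,ds\le\ell ,
\]
and therefore
\begin{equation}\label{meanlog}
\frac1\ell\int_J\log|\xi-z|\,|d\xi|\ge\log\frac{\ell}{2\pi e}.
\end{equation}

An \emph{inner normal} at $\ze\in\Gamma$ is a unit vector $\nu$ with $\ip{z-\ze}{\nu}\ge0$ for all $z\in K$. For each $\ze$ fix one, $\nu=\nu(\ze)$, and put
\[
y_\ze(z):=\ip{z-\ze}{\nu(\ze)}\ge0\qquad(z\in K).
\]
If $p\in\PK$ has zeros $z_1,\dots,z_n$ and $p(\ze)\ne0$, then
\begin{equation}\label{turan}
\sum_{j=1}^n\frac{y_\ze(z_j)}{|\ze-z_j|^2}
=\operatorname{Re}\sum_{j=1}^n\frac{\nu}{z_j-\ze}
\le\Big|\frac{p'(\ze)}{p(\ze)}\Big| .
\end{equation}

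\section{Comparison arcs}

\begin{definition}
Let $\ze\in\Gamma$ and $A\ge1$. An arc $J\subset\Gamma$ of length $\ell>0$ is an \emph{$A$-arc for $\ze$} if
\begin{equation}\label{arc}
|\xi-z|^2-|\ze-z|^2\ge\ell\Big(\frac{|\ze-z|^2}{A}-A\,y_\ze(z)\Big)
\qquad(\xi\in J,\ z\in K).
\end{equation}
\end{definition}

In words, moving from $\ze$ to $J$ increases the distance to $z$, up to an error proportional to the height of $z$ above the supporting line at $\ze$. An $A$-arc remains one when $A$ is increased.

\subsection{The averaging step}

\begin{lemma}\label{l:mean}
Let $J$ be an $A$-arc for $\ze$ of length $\ell$. If $p\in\PK$ and
\[
|p'(\ze)|<\frac{n}{64A^3}\,|p(\ze)|,
\]
then for every $q>0$
\[
|p(\ze)|^q\le e^{-qn\ell/(8A)}\,\frac1\ell\int_J|p(\xi)|^q\,|d\xi| .
\]
\end{lemma}

\begin{proof}
For $z\in K\setminus\{\ze\}$ put
\[
m(z):=\frac1\ell\int_J\log\frac{|\xi-z|}{|\ze-z|}\,|d\xi|,\qquad
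u:=\frac{\ell}{A}\le1,\qquad v:=\frac{A\ell\,y_\ze(z)}{|\ze-z|^2}.
\]
We claim that
\begin{equation}\label{onezero}
m(z)\ge\frac u4-8Av .
\end{equation}
If $v\le1/2$, then by \eqref{arc} we have for all $\xi\in J$
\[
\frac{|\xi-z|^2}{|\ze-z|^2}\ge1+u-v\ge(1+u)(1-v)\ge e^{u/2-2v},
\]
so $m(z)\ge u/4-v$. If $v>1/2$, then $y_\ze(z)\le|\ze-z|$ gives $|\ze-z|<2A\ell$. Hence by \eqref{meanlog}
\[
m(z)\ge-\log(4\pi eA)\ge\frac14-4A\ge\frac u4-8Av ,
\]
where we used $\log(4\pi e)<15/4$ and $\log A\le A-1$. This proves \eqref{onezero}.

The hypothesis implies $p(\ze)\ne0$. Summing \eqref{onezero} over the zeros of $p$ and using \eqref{turan}, we get
\[
\frac1\ell\int_J\log|p(\xi)|\,|d\xi|-\log|p(\ze)|
\ge\frac{n\ell}{4A}-8A^2\ell\,\Big|\frac{p'(\ze)}{p(\ze)}\Big|\ge\frac{n\ell}{8A}.
\]
Multiply by $q$, exponentiate, and apply Jensen's inequality.
\end{proof}

It remains to find the arcs. This is a purely geometric task, in which polynomials play no part.

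\subsection{Arcs away from the sharp corners}

\begin{lemma}\label{l:away}
Let $F\subset\Gamma$ be a compact set containing no sharp corner. There is $\ell_0\in(0,1)$ such that every $\ze\in F$ has a $(1/\ell_0)$-arc of length $\ell_0$.
\end{lemma}

\begin{proof}
An inner normal $\nu$ at $\ze\in F$ deviates from the bisector of the angle at $\ze$ by at most $(\pi-\alpha(\ze))/2<\alpha(\ze)/2$. So $\ze+h\nu$ is an interior point of $K$ for some $h>0$, and the same $h$ works for all nearby pairs $(\ze,\nu)$. These pairs form a compact set. Hence all normal chords starting in $F$ have length at least some $h_0\in(0,1/2]$.

Put $\ell_0:=h_0^2/2$. Given $\ze\in F$, let $\ze'=\ze+h\nu(\ze)\in\Gamma$ be the other end of its normal chord, so that $h_0\le h\le1/2$. Let $J$ be an arc of length $\ell_0$ containing $\ze'$. For $\xi\in J$ and $z\in K$,
\begin{align*}
|\ze'-z|^2-|\ze-z|^2&=h^2-2h\,y_\ze(z)\ge2\ell_0-y_\ze(z),\\
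|\xi-z|^2-|\ze'-z|^2&\ge-|\xi-\ze'|\,\big(|\xi-z|+|\ze'-z|\big)\ge-\ell_0 .
\end{align*}
The sum is at least $\ell_0-y_\ze(z)$, which implies \eqref{arc} with $A=1/\ell_0$.
\end{proof}

\subsection{Arcs across a sharp corner}

Fix $\eta\in(0,1/2]$ such that
\begin{equation}\label{eta}
(1+2\eta)\cos\alpha(V)<1\quad\text{for every sharp corner }V.
\end{equation}

\begin{lemma}\label{l:corner}
Let $V$ be a sharp corner, with parametrizations $\gamma_\pm$. There is $A\ge1$ such that, for all sufficiently small $x>0$,
\[
\{\gamma_-(tx):1+\eta\le t\le1+2\eta\}\quad\text{is an $A$-arc for }\gamma_+(x).
\]
The same holds with $\gamma_+$ and $\gamma_-$ interchanged.
\end{lemma}

\begin{proof}
Assume $V=0$ and write
\[
\alpha:=\alpha(V),\quad M:=5/\sin\alpha,\quad \ze:=\gamma_+(x),\quad \xi:=\gamma_-(tx),\quad \nu:=\nu(\ze).
\]
Since $0\in K$, we have $\ip{\ze}{\nu}\le0$, and so $y_\ze(z)\ge\ip{z}{\nu}$. Thus for $z\in K$
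\begin{equation}\label{linear}
|\xi-z|^2-|\ze-z|^2+Mx\,y_\ze(z)\ge|\xi|^2-|\ze|^2+x\ip{g}{z},
\end{equation}
where $g:=2(\ze-\xi)/x+M\nu$.

Let $x\to0$. Then $\ze/x\to e_+$ and $\xi/x\to te_-$, uniformly in $t$. Any limit point $\nu_0$ of $\nu$ is an inner normal at $0$, so $\ip{\nu_0}{e_\pm}\ge0$. On the other hand, $\ip{\ze}{\nu}\le0$ gives $\ip{\nu_0}{e_+}\le0$. Hence $\ip{\nu}{e_+}\to0$ and $\ip{\nu}{e_-}\to\sin\alpha$. (For a polygon these limits are equalities as soon as $x$ is small.) It follows that, uniformly for $1+\eta\le t\le1+2\eta$,
\begin{align*}
(|\xi|^2-|\ze|^2)/x^2&\to t^2-1\ge2\eta,\\
\ip{g}{e_+}&\to2(1-t\cos\alpha)\ge2\big(1-(1+2\eta)\cos\alpha\big),\\
\ip{g}{e_-}&\to2\cos\alpha-2t+5\ge1 .
\end{align*}
By \eqref{eta} there is $c>0$ such that the three quantities on the left are at least $c$ for all small $x$ and all these $t$.

Every $z\in K$ has the form $s_+e_++s_-e_-$ with $s_\pm\ge0$, whence $\ip{g}{z}\ge c(s_++s_-)\ge c|z|$. As $|\ze|\le x$, the right side of \eqref{linear} is at least
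\[
cx(x+|z|)\ge cx|\ze-z|\ge cx|\ze-z|^2 .
\]
The arc has length $\ell=\eta x$, so \eqref{arc} holds with $A=\max(\eta/c,M/\eta)$. The last assertion follows by symmetry.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

Choose $\delta>0$ so small that Lemma \ref{l:corner} applies for $0<x<\delta$ at every sharp corner, and that the arcs $\gamma_\pm((0,2\delta))$, taken over both signs and all sharp corners, are pairwise disjoint. Let $\Gamma_0$ be the set of points of $\Gamma$ at arc distance less than $\delta$ from a sharp corner; it may be empty. Apply Lemma \ref{l:away} to $F:=\Gamma\setminus\Gamma_0$, and let $A$ be the largest of the finitely many constants supplied by the two lemmas. The numbers $\eta,\delta,\ell_0,A$ depend only on $K$.

For $p\in\PK$ put
\[
f:=|p|^q,\qquad E:=\Big\{\ze\in\Gamma:|p'(\ze)|<\frac{n}{64A^3}|p(\ze)|\Big\}.
\]
We show that a fixed proportion of $\int_\Gamma f$ comes from outside $E$.

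Consider a sharp corner. If $0<x<\delta$ and $\gamma_\pm(x)\in E$, then Lemmas \ref{l:mean} and \ref{l:corner}, with the exponential factor discarded, give
\[
f(\gamma_\pm(x))\le\frac1\eta\int_{1+\eta}^{1+2\eta}f(\gamma_\mp(tx))\,dt .
\]
Integrating in $x$ and substituting $s=tx$, we obtain
\[
\int_{E\cap\gamma_\pm((0,\delta))}f
\le\frac1\eta\int_{1+\eta}^{1+2\eta}\frac{dt}{t}\int_0^{t\delta}f(\gamma_\mp(s))\,ds
\le\frac1{1+\eta}\int_{\gamma_\mp((0,2\delta))}f .
\]
The arcs on the right are disjoint, so summing over both signs and all sharp corners yields
\begin{equation}\label{near}
\int_{E\cap\Gamma_0}f\le\frac1{1+\eta}\int_\Gamma f\le\Big(1-\frac{2\eta}3\Big)\int_\Gamma f .
\end{equation}

On $F$ we keep the exponential factor. By Lemmas \ref{l:mean} and \ref{l:away}, and since $|F|\le1$,
\begin{equation}\label{far}
\int_{E\cap F}f\le\frac{e^{-qn\ell_0/(8A)}}{\ell_0}\int_\Gamma f\le\frac\eta3\int_\Gamma f ,
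\end{equation}
provided that $qn\ge N:=(8A/\ell_0)\log\big(3/(\eta\ell_0)\big)$.

For such $n$, \eqref{near} and \eqref{far} give $\int_{\Gamma\setminus E}f\ge(\eta/3)\int_\Gamma f$. Off $E$ we have $|p'|\ge n|p|/(64A^3)$, and therefore
\begin{equation}\label{final}
\|p'\|_q\ge\Big(\frac\eta3\Big)^{1/q}\frac{n}{64A^3}\,\|p\|_q\qquad(n\ge N/q).
\end{equation}

For each of the finitely many $n<N/q$, the ratio $\|p'\|_q/\|p\|_q$ is a positive continuous function of the zeros $(z_1,\dots,z_n)\in K^n$, so it has a positive minimum. Decreasing the constant in \eqref{final} accordingly completes the proof. \qed

\section{Concluding remarks}

Together with the upper bound of \cite{GGR}, Theorem \ref{th:main} shows that $M_{n,q}(K)$ has exact order $n$ for every convex domain and every $0<q<\infty$.

Since $\eta$, $A$ and $N$ do not depend on $q$, we may fix $n$ and let $q\to\infty$ in \eqref{final}. This recovers the order $n$ in Theorem \ref{th:sup}, though not the factor $w/d^2$.

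Our constants depend on the shape of $K$ through Lemmas \ref{l:away} and \ref{l:corner}, and we have not estimated them in terms of $w$ and $d$. Conjecture 2 of \cite{GR4} asserts that $M_{n,q}(K)\ge c\,wd^{-2}n$ for large $n$, with an absolute constant $c>0$. The present argument does not settle this stronger conjecture.

\end{document}
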